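\documentclass{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\fs}{\mathfrak s}
\newcommand{\vp}{\varphi}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
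\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The order of the trivial zeroes]{The order of the trivial zeroes for symmetric powers of CM modular forms at non-ordinary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight $k$ and level $N$ with complex multiplication (CM), and let $p\nmid 2N$ be inert in the CM field. Harron and Lei gave a lower bound, which can be as large as $\lceil m/2\rceil$, for the order of the trivial zeroes of the $p$-adic $L$-functions of the $m$th symmetric power of $f$. We prove that the true order exceeds their bound by at most $C(p,N)\log(mk)$. For each $m$, their bound is exact for all but $O(\log X)$ forms of level $N$ and weight at most $X$. It is exact for all odd $m$ at once if $k$ is large and the Nebentypus has degree at least three over $\Qp$. We also find the asymptotic valuation of almost all the $L$-invariants involved.
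\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper takes up a question left open by Harron and Lei in \cite{HL}: the exact order of the trivial zeroes of the symmetric powers of a CM form at an inert prime. Let $p$ be an odd prime and let $f$ be a newform of weight $k\geq2$, level $N$ prime to $p$, and Nebentypus $\epsilon$, with CM by $K$. Put $V_m=\Sym^mV_f\otimes(\det V_f)^{-\lfloor m/2\rfloor}$. When $p$ splits in $K$, Harron \cite{Har} identified the $L$-invariants of $V_m$ with that of the quadratic character of $K$, which is non-zero. When $p$ is inert, Harron and Lei attach a $p$-adic $L$-function $L_{V_m,\fs}$ to each sequence $\fs$ of $\lceil m/2\rceil$ signs. Using a formula of Benois \cite{Ben14}, they show that its two trivial zeroes have order at least $\fs^+$ and $\fs^-$, the numbers of plus and minus signs in $\fs$ (one less if $4\mid m$). These bounds are expected to be exact, which amounts to the non-vanishing of Benois's $L$-invariants \cite{Ben11} for the CM forms occurring in $V_m$. The main conjectures for these forms have since been proved, up to powers of $p$, by Harron--Pottharst \cite{HP} and Burungale--Tian \cite{BT}. Those results do not bound the order of the trivial zeroes from above, and we know of no such bound in the literature.

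We show that, for every such $f$, $m$ and $\fs$, the order exceeds the expected one by at most $C(p,N)\log(mk)$ (Theorem~\ref{thm:sym}). We also prove that it equals the expected one in two situations (Theorem~\ref{thm:exact}). The first is that of any fixed $m$, for all but $O(\log X)$ forms of level $N$ and weight at most $X$. The second is that of all odd $m$, when $k$ is large and the values of $\epsilon$ generate an extension of $\Qp$ of degree at least three. We do not prove exactness for every pair $(f,m)$. Finally, for almost all the relevant CM forms of weight $2w+1$, the $L$-invariant has valuation asymptotic to $-\frac{p-1}{p+1}w$ (Theorem~\ref{thm:main}). The same constant occurs for $p$-new forms in the work of Bergdall--Pollack \cite{BP} and An \cite{An}. It follows, for every $f$, that the $L$-invariants of $V_m$ depend on $m$. This answers a question of Greenberg \cite[p.~170]{Gre} in the present setting, where \cite{HL} gave a conditional answer.

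Section~\ref{sec:notation} fixes notation. In Section~\ref{sec:series}, we estimate the number of zeroes of certain series of meromorphic functions whose poles are dense in $\Zp$. In Section~\ref{sec:families}, we show that the $p$-adic $L$-functions of CM forms of growing weight are exponentially close to the specialisations of one such series. For this we take the Wach modules of Berger--Li--Zhu \cite{BLZ} with $a_p=0$ and vary the weight. Mellin transforms are computed in Dwork's coordinate, a device familiar from the theory of the $p$-adic gamma function \cite{Boy}. The series is non-zero because its residues at classical weights detect complex $L$-values at the edge of the critical strip. Section~\ref{sec:zeroes} contains the main theorems. The result for all odd $m$ uses a separate argument, based on Roy's strong six exponentials theorem \cite{Roy}. That theorem was applied to $L$-invariants of weight one CM forms by Betina--Dimitrov \cite{BD}.

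\section{Notation and conventions}\label{sec:notation}

\subsection{Discs}
Fix embeddings of $\overline\QQ$ in $\CC$ and $\CC_p$, and let $v$ be the valuation of $\CC_p$ with $v(p)=1$. We write $E$ for a finite extension of $\Qp$, enlarged when necessary, and $\OO$ for its ring of integers.

A \emph{disc of depth} $\ell\in\QQ_{\geq0}$ is a set $D(c,\ell)=\{x\in\CC_p:v(x-c)\geq\ell\}$ with $c\in\Zp$. The \emph{invariants} of a non-zero meromorphic function $F$ on a disc $D$ are its Gauss valuation $v_D(F)$ and the number $n_D(F)$ of its zeroes minus the number of its poles in $D$. Weierstrass preparation gives the following.
\begin{itemize}
\item[(D1)] If $v_D(F-G)>v_D(F)$, then $F$ and $G$ have the same invariants on $D$.
\item[(D2)] If $F$ has at most $z$ zeroes in a disc $D$ of depth $\ell$, and $D'\subset D$ has depth $\ell'$, then $n_{D'}(F)\leq z$ and $v_{D'}(F)\leq v_D(F)+(\ell'-\ell)z$.
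\end{itemize}
By (D1), the invariants extend to locally constant functions on the non-zero elements of the $v_D$-completion of the field of meromorphic functions.

\subsection{Power series}
Let $G_\infty=\Gal(\Qp(\mu_{p^\infty})/\Qp)=\Delta\times\Gamma$, with $\Gamma\cong\Zp$, and let $\chi=\omega\langle\chi\rangle$ be the cyclotomic character. We use the standard operators on series in $\pi$: $\vp(\pi)=(1+\pi)^p-1$, $\gamma(\pi)=(1+\pi)^{\chi(\gamma)}-1$, and $\vp\psi(F)=p^{-1}\sum_{\zeta^p=1}F(\zeta(1+\pi)-1)$. Put $t=\log(1+\pi)$, $\partial=d/dt$ and
\[
q=\frac{\vp(\pi)}{\pi},\qquad Q=\frac{\vp(\pi)}{\pi^p},\qquad
\lambda_-=\prod_{n\geq0}\frac{\vp^{2n}(q)}p,\qquad \lambda_+=\vp(\lambda_-).
\]
Then $t=\pi\lambda_+\lambda_-$, $\vp(\lambda_+)=p\lambda_-/q$ and $\gamma(\lambda_\pm)/\lambda_\pm\in1+\pi\Zp[[\pi]]$ (see \cite[\S3.1]{BLZ}).

Define Dwork's coordinate $Z$ by $t=Z+Z^p/p$, and put $Y=-Z^{p-1}/p$, so that $t=Z(1-Y)$. Since $p\geq3$, we may fix a rational number $\rho$ with
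\[
\frac{2p-1}{p^2(p-1)}<\rho<\frac1p.
\]
The series $1+\pi=\exp(Z+Z^p/p)$ is the Artin--Hasse exponential times $\prod_{j\geq2}\exp(-Z^{p^j}/p^j)$. It therefore converges for $v(Z)\geq\rho$, and $v(\pi/Z-1)>0$ there. Thus $Z$ is a coordinate on $\{v(\pi)\geq\rho\}$ with $v(Z)=v(\pi)$. We have $v(\lambda_+-1)>0$ for $v(\pi)\geq\rho$, and $v(Q-1)>0$ for $v(\pi)\leq\rho$. Note also that $p\rho>1/(p-1)$.

\subsection{Modular forms}\label{sec:forms}
Fix $N$ prime to $p$. Let $\FF=\FF(N)$ be the set of CM newforms $g$ of level dividing $N$ and odd weight $2w+1\geq3$, such that $p$ is inert in the CM field and the Nebentypus takes the value $-1$ at $p$. We write $w=w(g)$. The Hecke polynomial of $g$ at $p$ is $x^2-p^{2w}$. As in \cite{HL}, $V_g=\Ind_K^\QQ\xi_g$ is the dual of Deligne's representation, where $\xi_g$ is a Hecke character of type $(2w,0)$, identified with its $p$-adic avatar.

Consider the $p$-adic $L$-function attached to the root $\pm p^w$, normalised as in \cite[Theorem~4.2]{HL}, and let $L_{g,\pm}(s)$ be its value at $\omega^w\langle\chi\rangle^s$. The complex values $L(g,\theta^{-1},w)$, for $\theta$ of $p$-power conductor, are non-zero by \cite{JS} and the functional equation. The interpolation formula thus gives
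\[
L_{g,-}(w)=0,\qquad L_{g,+}(w)\neq0.
\]
It also shows that the two $p$-adic $L$-functions take the same non-zero value at $\theta\chi^w$ if $\theta$ has order $p$ and conductor $p^2$. In particular, $L_{g,-}$ is not identically zero. We put
\[
\ex(g)=\ord_{s=w}L_{g,-}(s)-1,\qquad
\LL(g)=\frac{2(p-1)}{p+1}\cdot\frac{L_{g,-}'(w)}{L_{g,+}(w)}.
\]
By Benois's theorem (see \cite[Theorem~6.11]{HL}), $\LL(g)$ is the $L$-invariant of this trivial zero. It is non-zero if and only if $\ex(g)=0$.

The $p$-adic $L$-function of the root $+p^w$ has its trivial zero at $\chi^{w+1}$. The functional equation \cite[\S I.17]{MTT} exchanges it with that of $(\bar g,-p^w)$ at $\chi^w$, so its order is $1+\ex(\bar g)$. Here $\bar g\in\FF$ is the complex conjugate form.

\section{Binomial series}\label{sec:series}

For $n\geq0$, put
\[
R_n(a,b)=\binom an\Big/\binom bn,\qquad R_{-n}(a,b)=\binom{b+n}n\Big/\binom{a+n}n.
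\]
Thus $R_n(a,b)=\frac{a!\,(b-n)!}{(a-n)!\,b!}$ for any $n\in\ZZ$ and large integers $a,b$.

\begin{definition}
A \emph{binomial series} on a disc $D_0$ of integral depth is a series
\[
F(x)=\sum_{n\in\ZZ}h_n(x)R_n(\pm x+c,\pm px+c'),
\]
with fixed signs and $c,c'\in\Zp$, where the $h_n$ are holomorphic on $D_0$ and, for some $\beta>0$ and $c_0\geq0$,
\begin{equation}\label{eq:decay}
v_{D_0}(h_n)\geq\frac{\max(n,0)}p+\beta|n|-c_0.
\end{equation}
We write $F_J$ for the sum over $|n|\leq J$.
\end{definition}

Let $D$ have integral depth $\ell$. Counting the factors divisible by each power of $p$ gives
\begin{equation}\label{eq:product}
\left|v_D\Big(\prod_{i=1}^n(\pm x+c+i)\Big)-n\,\frac{1-p^{-\ell}}{p-1}\right|\leq\ell.
\end{equation}
The same holds with $px$ and $\ell+1$ in place of $x$ and $\ell$. Hence $v_D(R_n)\geq-\max(n,0)/p-2\ell-1$. This remains true for rational $\ell$, since $v_{D(x_0,\ell)}(R_n)$ is affine in $\ell$ between consecutive integers. So, for every disc $D\subset D_0$ of depth $\ell$,
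\begin{equation}\label{eq:tail}
v_D(h_nR_n)\geq\beta|n|-c_0-2\ell-1.
\end{equation}
Thus $F$ converges in each $v_D$-completion. We call $F$ \emph{non-zero} if $v_{D_0}(F)<\infty$.

The poles of $F_J$ in $D_0$ are simple and lie in two translates of $\{1,\dots,J\}$ in $\Zp$. A disc of depth $\ell$ contains at most $2+2Jp^{-\ell}$ of them. If $c,c'\in\ZZ$, they are integers of size $O(J)$.

\begin{lemma}\label{lem:residue}
Let $x_0\in D_0\cap\Zp$. If $\res_{x_0}F:=\sum_n\res_{x_0}(h_nR_n)$ is non-zero, then $F$ is non-zero. The same conclusion holds if $c,c',x_0\in\ZZ$, no $R_n$ has a pole at $x_0$, and $F(x_0)\neq0$.
\end{lemma}
\begin{proof}
The residues of $1/\binom yn$ are integers, so those of $R_n$ lie in $p^{-1}\Zp$. Hence $\mu=\sum_{x\in D_0}(\res_xF)\delta_x$ is a bounded measure on $\Zp$ whose masses tend to zero. Suppose that $v_{D_0}(F)=\infty$. The sum of the residues in $D_0$ is continuous for $v_{D_0}$, so for every polynomial $P$,
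\[
\int P\,d\mu=\lim_J\sum_{x\in D_0}\res_x(PF_J)=0.
\]
Polynomials are dense in the continuous functions on $\Zp$. Therefore $\mu=0$, and all its masses vanish.

For the second statement, apply this argument to $F/(x-x_0)$. The residues of the $n$th term now have valuation at least $v_{D_0}(h_n)-O(\log(2+|n|))$, because the new denominators are non-zero integers of polynomial size in $n$.
\end{proof}

\begin{lemma}\label{lem:growth}
There is a constant $C=C(p,\beta,c_0)$ with the following property. Suppose that $v_{D_0}(F)\leq B$ and $n_{D_0}(F)\leq B$, where $B\geq1$. Then, on every disc $D\subset D_0$ of integral depth $\ell$,
\[
n_D(F)\leq C(B+\ell),\qquad v_D(F)\leq C(B+\ell)(1+\ell),
\]
and $F_J$ has the same invariants as $F$ whenever $J\geq C(B+\ell)(1+\ell)$.
\end{lemma}
\begin{proof}
Let $\delta\leq\beta/4$ be the reciprocal of a positive integer. We increase the depth in steps of $\delta$. Suppose that the two inequalities hold on a disc $D$ of depth $\ell$ with a constant $C_\ell\geq2/\delta$, and let $D'\subset D$ have depth $\ell+\delta$. Put
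\[
J=\lceil c_1C_\ell(B+\ell)(1+\ell)\rceil,\qquad z=C_\ell(B+\ell)+2+2Jp^{-\ell}.
\]
Since $2\delta J\leq\beta J/2$, a sufficiently large choice of $c_1=c_1(\beta,c_0)$ ensures that
\[
\beta J-c_0-2\ell-3>v_D(F)+\delta z.
\]
By \eqref{eq:tail} and (D1), $F_J$ has the invariants of $F$ on $D$, so it has at most $z$ zeroes there. By (D2), $n_{D'}(F_J)\leq z$ and $v_{D'}(F_J)\leq v_D(F)+\delta z$. Applying \eqref{eq:tail} and (D1) on $D'$, we obtain the same bounds for $F$. The two inequalities therefore hold on $D'$ with
\[
C_{\ell+\delta}=C_\ell\big(1+4c_1(1+\ell)p^{-\ell}\big).
\]
The product of these factors converges, which proves the inequalities. The last assertion follows from them and \eqref{eq:tail}, after enlarging $C$.
\end{proof}

\begin{proposition}\label{prop:count}
Fix a non-zero binomial series $F$ with $c,c'\in\ZZ$. Let $L$ be a large integer and put $\ell=\lceil3\log L/\log p\rceil$. Call a disc $D'\subset D_0$ of depth $L$ \emph{bad} if $n_{D'}(F)>0$.
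\begin{enumerate}
\item There are $O(L)$ bad discs.
\item Each disc of depth $\ell$ contains $O(\ell)$ bad discs.
\item For fixed $x_0\in\frac12\ZZ\cap D_0$, the disc $D(x_0,\ell)$ contains $O(1)$ bad discs.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:growth}, there is a $J=O(L^2)$ such that $F_J$ has the invariants of $F$ on all discs of integral depth at most $L$. Since $p^\ell\geq L^3$, a disc $D$ of depth $\ell$ contains at most one pole of $F_J$. It therefore contains at most $n_D(F)+1$ zeroes of $F_J$, and at most that many bad discs. This gives (2).

For (3), let $j$ be large. A truncation at $O(j^2)$ computes the invariants on $D(x_0,j)$ and $D(x_0,j+1)$, and its only possible pole in $D(x_0,j)$ is $x_0$. Hence $n_{D(x_0,j)}(F)$ is eventually non-increasing in $j$, which gives (3).

For (1), note first that a truncation at $O(\ell^2)$ computes the invariants in depth $\ell$ and has $O(\ell^2)$ zeroes in $D_0$. So the discs $D$ of depth $\ell$ with $n_D(F)>0$ contain $O(\ell^2)$ bad discs altogether. Now suppose that $n_D(F)\leq0$ and that $D$ contains a bad disc $D'$. Then $F_J$ has just one zero in $D$, so $D'$ is unique, and (D2) gives $v_{D'}(F)\leq v_D(F)+L=O(L)$. By \eqref{eq:tail}, there is a $J'=O(L)$, independent of $D$, such that $F_{J'}$ has the invariants of $F$ on $D$ and $D'$. This function has a zero in $D'$, and hence a pole in $D$. It has only $O(L)$ poles, so there are $O(L)$ such discs $D$.
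\end{proof}

\section{Families of CM forms}\label{sec:families}

\subsection{Wach modules and \texorpdfstring{$p$-adic $L$-functions}{p-adic L-functions}}\label{sec:wach}
For $w\geq1$, let $W_w$ be the crystalline representation of $G_{\Qp}$ whose covariant Dieudonn\'e module has a basis $d_0,d_1$ with $\vp d_0=p^{-w}d_1$ and $\vp d_1=p^{-w}d_0$, with filtration jumps $-2w$ and $0$, and with $\mathrm{Fil}^0=Ed_0$. It is absolutely irreducible. By weak admissibility, $V_g|_{G_{\Qp}}\cong W_{w(g)}$ for all $g\in\FF$.

The vectors
\[
n_0=\lambda_-^{2w}d_0,\qquad n_1=p^{-w}\lambda_+^{2w}d_1
\]
satisfy $\vp n_0=n_1$ and $\vp n_1=q^{-2w}n_0$, and are fixed by $G_\infty$ modulo $\pi$. By \cite[\S III.4]{Ber04}, they form a basis of the Wach module $\mathbf N(W_w)$ over $\OO[[\pi]][1/p]$; compare \cite[\S3]{BLZ}. By \cite[Theorem~A.3]{Ber03}, $\HIw(\Qp,W_w)=\mathbf N(W_w)^{\psi=1}$. We write an element of this module as $z=F_0d_0+p^{-w}F_1d_1$. The series $F_0$ and $F_1$ are holomorphic on $\{v(\pi)>0\}$, are divisible by $\lambda_-^{2w}$ and $\lambda_+^{2w}$ respectively, and satisfy
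\begin{equation}\label{eq:psiF}
\psi F_1=F_0,\qquad\psi F_0=p^{-2w}F_1.
\end{equation}
Let $\mu_F$ be the distribution on $\Zp$ with Amice transform $F$, and put
\[
\MM_F(\sigma)=\int_{\Zp^\times}a^{w-1}\langle a\rangle^{(p-1)\sigma}\,d\mu_F(a),\qquad
\Lambda_\pm(z)=\MM_{F_1}\pm p^w\MM_{F_0}.
\]
Up to constants, the $\Lambda_\pm(z)$ are the coordinates of Perrin-Riou's regulator $(1-\vp)z$ in the eigenbasis $d_0\pm d_1$, evaluated at $\chi^{w-1}\langle\chi\rangle^{(p-1)\sigma}$.

\begin{lemma}\label{lem:values}
Put $A(z)=\partial^{w-1}F_0(0)$. Then
\[
\partial^{w-1}F_1(0)=p^wA(z),\qquad \MM_{F_1}(0)=p^w\MM_{F_0}(0)=(1-p^{-1})p^wA(z).
\]
In particular, $\Lambda_-(z)(0)=0$ and $\Lambda_+(z)(0)=2(1-p^{-1})p^wA(z)$.
\end{lemma}
\begin{proof}
We have $\vp F_1=p^{2w-1}\sum_{\zeta^p=1}F_0(\zeta(1+\pi)-1)$, and the terms with $\zeta\neq1$ vanish to order $2w$ at $\pi=0$. This gives the first formula. The others follow from \eqref{eq:psiF} and $\MM_F(0)=\partial^{w-1}(1-\vp\psi)F(0)$.
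\end{proof}

We recall Kato's theorem; see \cite{LLZ} for its translation into Wach modules.

\begin{theorem}[{\cite[Theorems 12.4 and 16.6]{Kat}}]
Let $g\in\FF$. The global Iwasawa cohomology $\HIw(\QQ,V_g)$ is free of rank one over $\OO[[G_\infty]][1/p]$. It contains a class $z_g$ whose regulator has as eigencoordinates non-zero multiples of the two $p$-adic $L$-functions of $g$, shifted by $\chi$. In particular, there are constants $c_\pm\neq0$ with
\[
L_{g,\pm}(w+(p-1)\sigma)=c_\pm\Lambda_\pm(z_g)(\sigma).
\]
\end{theorem}

\begin{corollary}\label{cor:kato}
Suppose that $z\in\HIw(\QQ,V_g)$ has non-zero image in $H^1(\QQ,V_g(1-w))$. Then $A(z)\neq0$ and
\[
\ex(g)=\ord_{\sigma=0}\Lambda_-(z)-1,\qquad v(\LL(g))=v\big(\Lambda_-(z)'(0)\big)-v(A(z))-w+1.
\]
\end{corollary}
\begin{proof}
The class $z$ generates the localisation of $\HIw(\QQ,V_g)$ at $\chi^{w-1}$. So does $z_g$, because $L_{g,+}(w)\neq0$. As the regulator is linear over the Iwasawa algebra, we may assume that $z=z_g$. If $\theta$ has order $p$ and conductor $p^2$, then $\int\theta(a)a^{w-1}d\mu_{F_1}=0$, since $\lambda_+^{2w}$ divides $F_1$. The two $p$-adic $L$-functions have the same non-zero value at $\theta\chi^w$, so $c_+=-c_-$. Now apply Lemma~\ref{lem:values}.
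\end{proof}

\subsection{Variation in the weight}\label{sec:variation}
Only finitely many fields $K$ occur in $\FF$. For each of them, a suitable power of a Hecke character of type $(1,0)$ is an everywhere unramified Hecke character $\xi$, of type $(2(p+1)d,0)$, whose avatar has values in $1+p\OO$. We take $d$ divisible by $p^2-1$. We also take it divisible by so large a power of $p$ that $(\pi/Z)^d\equiv\lambda_+^d\equiv1\bmod p$ for $v(\pi)\geq\rho$, and $Q^d\equiv1\bmod p$ for $v(\pi)\leq\rho$.

The Hecke characters of $K$ of type $(*,0)$ and conductor dividing $N$ form a finitely generated group of rank one. Hence $\FF$ is a finite union of \emph{progressions} $\{g_u:u\in\UU\}$, where
\[
\UU=pd\,\ZZ_{\geq0},\qquad\xi_{g_u}=\xi_{g_0}\xi^{u/d},\qquad w=w(g_u)=w_0+(p+1)u.
\]
We fix one progression, on which implied constants may depend. Let $\DD=D(0,v(pd))$ and let $\mathcal A$ be the Tate algebra of $\DD$ over $E$.

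\begin{proposition}\label{prop:family}
There are Laurent series $x,y$ in $\pi$, with bounded coefficients in $\mathcal A$, which converge over $\DD$ for $0<v(\pi)<p\rho$ and have the following properties.
\begin{enumerate}
\item They satisfy $x=\psi(Q^{-2u}y)$ and $y=\psi(q^{2w_0}Q^{2u}x)$.
\item The pair $(x,y)$ is non-zero at every $u\in\DD$.
\item For all large $u\in\UU$, the series $F_0=\pi^{2u}\lambda_-^{2w}x$ and $F_1=\pi^{2pu}\lambda_+^{2w}y$ are the coordinates of a class $z_u\in\HIw(\QQ,V_{g_u})^{\omega^{w-1}}$ with non-zero image in $H^1(\QQ,V_{g_u}(1-w))$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The local family.} For $u\in\UU$, the basis $e_0=\pi^{2u}n_0$, $e_1=\pi^{2pu}n_1$ of the $(\vp,G_\infty)$-module of $W_w$ satisfies
\begin{align*}
\vp e_0&=Q^{2u}e_1,&\gamma e_0&=(\gamma\lambda_-/\lambda_-)^{2w_0}a_\gamma^{2u}e_0,\\
\vp e_1&=q^{-2w_0}Q^{-2u}e_0,&\gamma e_1&=(\gamma\lambda_+/\lambda_+)^{2w_0}b_\gamma^{2u}e_1.
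\end{align*}
Here $a_\gamma=\gamma\Theta/\Theta$ and $b_\gamma=\gamma\Theta'/\Theta'$ are units of $\Zp[[\pi]]$, where $\Theta=\pi\lambda_-^{p+1}$ and $\Theta'=\pi^p\lambda_+^{p+1}$. We have $\vp\Theta=Q\Theta'$, $\vp\Theta'=p^{p+1}Q^{-1}\Theta$ and $Q\equiv1\bmod p$. Hence $a_\gamma^p\equiv b_\gamma$ and $b_\gamma^p\equiv a_\gamma$, so that $a_\gamma^d\equiv b_\gamma^d\equiv1\bmod p$.

Putting $u=dS$ and using $\exp(S\log(\cdot))$, the same formulae therefore define an \'etale $(\vp,G_\infty)$-module $\mathbf D$ with coefficients in $\OO[[S]]$. Apply Fontaine's equivalence and his description of Iwasawa cohomology modulo each power of the maximal ideal (see \cite{Dee} and \cite[\S II.1]{CC}). We obtain a free $\OO[[S]]$-representation $\TT'$ of $G_{\Qp}$ of rank two, specialising to $W_w$ at $u\in\UU$, and an isomorphism $\HIw(\Qp,\TT')\cong\mathbf D^{\psi=1}$ compatible with specialisation. An element $xe_0+ye_1$ is fixed by $\psi$ exactly when (1) holds.

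\emph{The global class.} Let $\TT=\Ind_K^\QQ(\xi_{g_0}\xi^S)$, a representation over $\OO[[S]]$. The traces of $\TT|_{G_{\Qp}}$ and $\TT'$ agree at all $u\in\UU$, so they are equal. Both representations are generically absolutely irreducible. Hence there is a $G_{\Qp}$-map $\TT\to\TT'$ which, after inverting $p$, is an isomorphism at all but finitely many $u$.

We use Galois cohomology with ramification restricted to $Np\infty$. By the global Euler characteristic formula, $H=\HIw(\QQ,\TT)^{\omega^{w_0-1}}$ has positive rank over $\OO[[S]][[\Gamma]]$. Its quotient by $\gamma-\chi(\gamma)^{w-1}$, for a generator $\gamma$ of $\Gamma$, thus has positive rank over $\OO[[S]]$. This quotient injects into the finitely generated module $H^1(\QQ,\TT(1-w))$. Choose $\mathbf z\in H$ with non-torsion image there. Its image in $H^1(\QQ,V_{g_u}(1-w))$ is then non-zero for all but finitely many $u\in\UU$.

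Let $xe_0+ye_1$ be the image of $\mathbf z$ in $\mathbf D^{\psi=1}$, and restrict to $v(S)\geq1$, that is, to $\DD$. The coefficients of $x$ and $y$ are bounded in $\mathcal A$ and tend to zero in negative degrees, and (1) and (3) hold. By Corollary~\ref{cor:kato}, $(x,y)\neq0$. Dividing by a generator of the ideal of $\mathcal A$ generated by all the coefficients gives (2) as well.

\emph{Overconvergence.} We follow the usual argument for elements fixed by $\psi$ (compare \cite{CC}). Put $v^r(\sum a_i\pi^i)=\inf_i(v_\DD(a_i)+r\min(i,0))$, and call a series integral if $v^0\geq0$. The operator $\psi$ preserves integrality, and its defining formula gives $v^{p\rho}(\psi F)\geq v^\rho(F)-1$, since $\rho<1/(p-1)$. As $v^r$ is concave in $r$, we get
\[
v^\rho(\psi F)\geq(v^\rho(F)-1)/p\qquad\text{for integral }F.
\]
Moreover, $v^\rho(q)\geq0$ and $v^\rho(Q^{\pm2u})\geq0$. Scale $(x,y)$ to be integral, approximate it modulo $p^n$ by a pair with a pole of finite order, and iterate the operator in (1), which fixes $(x,y)$. We find that $(x,y)$ is congruent modulo $p^n$ to a pair with $v^\rho\geq-1$. Since $n$ is arbitrary, $x$ and $y$ have $v^\rho\geq-1$. One more application of (1) gives $v^{p\rho}\geq-2$.
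\end{proof}

\subsection{Expansion in Dwork's coordinate}
Morita's function $\Gamma_p$ is locally analytic on $\Zp$, takes unit values, and satisfies $\Gamma_p(pM)=(pM)!/((-p)^MM!)$ for integers $M\geq0$ \cite{Mor}. For $j\geq0$ with $j\equiv w-1\bmod(p-1)$, put
\[
m_j(\sigma)=\Gamma_p(pM)\prod_{i=1}^j(pM+i),\qquad\text{where }M=\sigma+\frac{w-1-j}{p-1}.
\]
If $L$ is a large integer, then all the $m_j$ are holomorphic on $D(0,L)$, and \eqref{eq:product} gives
\begin{equation}\label{eq:mj}
\left|v_{D(0,L)}(m_j)-j\,\frac{1-p^{-L-1}}{p-1}\right|\leq L+1.
\end{equation}

\begin{lemma}\label{lem:mellin}
Let $F$ be holomorphic on $\{v(\pi)>0\}$ and write $F\,dt=\sum_ja_jZ^jdZ$. Then $\MM_F=\sum_{j\equiv w-1}a_jm_j$ on $D(0,L)$. At $\sigma=0$, the terms with $j\leq w-1$ add up to $\partial^{w-1}F(0)$.
\end{lemma}
\begin{proof}
Let $\sigma\in\ZZ_{\geq0}$ and $\kappa=w-1+(p-1)\sigma$. Then
\[
\int_{\Zp}a^\kappa d\mu_F=\partial^\kappa F(0)=\kappa!\res_0(Ft^{-\kappa-1}dt).
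\]
The residue of $Z^jt^{-\kappa-1}dZ$ vanishes unless $\kappa-j=(p-1)M$ with $M\in\ZZ_{\geq0}$. In that case
\[
\kappa!\res_0(Z^jt^{-\kappa-1}dZ)=\kappa!\binom{-\kappa-1}Mp^{-M}=\frac{(pM+j)!}{(-p)^MM!}=m_j(\sigma).
\]
Thus $\int_{\Zp}a^\kappa d\mu_F=\sum_{j\leq\kappa}a_jm_j(\sigma)$, which includes the second assertion. Since $v(a_j)+j\rho$ is bounded below, $\sum a_jm_j$ converges uniformly on $D(0,L)$ by \eqref{eq:mj}. The first assertion follows on letting $\sigma$ tend to infinity while converging $p$-adically.
\end{proof}

Define $h_n,h_n^\flat\in\mathcal A$ by the following Laurent expansions on $\rho\leq v(Z)<p\rho$:
\begin{align*}
(\pi/Z)^{2pu}\lambda_+^{2w}y\,dt&=Z^{w_0-1}\sum_nh_n(u)Y^ndZ,\\
(\pi/Z)^{2u-2w}\lambda_+^{-2w}x\,dt&=Z^{w_0-1}\sum_nh_n^\flat(u)Y^ndZ.
\end{align*}
No other powers of $Z$ occur. Indeed, $\Delta$ acts on $Z$ through $\omega$, so their coefficients vanish at all large $u\in\UU$ by Proposition~\ref{prop:family}(3). The annulus contains a circle with $v(Y)<-1/p$ and one with $v(Y)>0$, so both sequences satisfy \eqref{eq:decay} on $\DD$ for suitable $\beta$ and $c_0$. For large $u\in\UU$, with $j_u=2pu+w_0-1$, the coordinates of $z_u$ satisfy
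\begin{equation}\label{eq:expansion}
F_1\,dt=Z^{j_u}\sum_nh_n(u)Y^ndZ,\qquad
F_0\,dt=Z^{2u+w_0-1}(1-Y)^{2w}\sum_nh_n^\flat(u)Y^ndZ.
\end{equation}

\begin{definition}
We put
\begin{gather*}
\Psi^u(\sigma)=\sum_nh_n(u)R_n\big(\sigma-u,\;p(\sigma+u)+w_0-1\big),\\
\Phi(u)=\sum_nh_n(u)R_n(-u,\;pu+w_0-1),\qquad
\Phi^\flat(u)=\sum_nh_n^\flat(u)R_n(u,\;-pu-w_0-1).
\end{gather*}
\end{definition}

The series $\Phi$ and $\Phi^\flat$ are binomial series on $\DD$. For $u\in\DD\cap\Zp$, the series $\Psi^u$ is a binomial series on $D(0,0)$, with $\beta$ and $c_0$ independent of $u$. Away from the poles, $\Psi^u_J(0)=\Phi_J(u)$.

\begin{proposition}\label{prop:approx}
Let $u\in\UU$ be large, let $L$ be an integer with $p^L>u+w_0$, and put $D=D(0,L)$. Then $G_u=\Lambda_-(z_u)/m_{j_u}$ is holomorphic on $D$, we have $\ex(g_u)=\ord_{\sigma=0}G_u$, and
\begin{align}
v_D(G_u-\Psi^u_J)&\geq\min(\beta J,u)-O(L)\qquad\text{for all }J,\label{eq:approx}\\
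v(\LL(g_u))&=-\frac{p-1}{p+1}w+v(G_u(0))-v(\Phi^\flat(u))+O(L).\label{eq:slope}
\end{align}
\end{proposition}
\begin{proof}
For $j=j_u$, we have $M=\sigma-u$. The factors $pM+i$ of $m_{j_u}$ vanish at $\sigma=u-i/p$, for $1\leq i\leq j_u$, and the only one of these points in $D$ is $0$. So $m_{j_u}$ is $\sigma$ times a unit on $D$, and the first two assertions follow from Lemma~\ref{lem:values} and Corollary~\ref{cor:kato}. By \eqref{eq:mj}, both $v_D(m_{j_u})$ and $v(m_{j_u}'(0))$ are $2pu/(p-1)+O(L)$.

Comparing factorials at large integers $\sigma$, we see that
\[
(-p)^{-n}m_{j_u+n(p-1)}=m_{j_u}R_n(M,pM+j_u)
\]
whenever $j_u+n(p-1)\geq0$. For the other $n$, we have $h_n(u)=0$. Lemma~\ref{lem:mellin} and \eqref{eq:expansion} therefore give, term by term,
\begin{equation}\label{eq:MF1}
\MM_{F_1}=m_{j_u}\Psi^u.
\end{equation}
Next, put $r=1/(p-1)-p^{-L}$. On the circle $v(Z)=r$, the series $F_0\,dt/dZ$ has valuation at least $2u/(p-1)-O(1)$, by \eqref{eq:expansion} and $u<p^L$. Since $v_D(m_j)\geq jr-L-1$, Lemma~\ref{lem:mellin} gives $v_D(\MM_{F_0})\geq2u/(p-1)-O(L)$. Hence
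\[
v_D(p^w\MM_{F_0}/m_{j_u})\geq w-2u-O(L)\geq u-O(L).
\]
Together with \eqref{eq:MF1} and \eqref{eq:tail}, this proves \eqref{eq:approx}.

Finally, $A(z_u)=(w-1)!\res_0(F_0t^{-w}dt)$, so \eqref{eq:expansion} gives
\begin{equation}\label{eq:A}
A(z_u)=\frac{(w-1)!}{p^u}\sum_n(-1)^n\binom w{u-n}h_n^\flat(u)=\frac{(w-1)!}{p^u}\binom wu\Phi^\flat(u).
\end{equation}
As $v\big(\binom wu\big)=O(L)$, we get $v(A(z_u))=2u/(p-1)+v(\Phi^\flat(u))+O(L)$. Now \eqref{eq:slope} follows from Corollary~\ref{cor:kato}, because $\Lambda_-(z_u)'(0)=m_{j_u}'(0)G_u(0)$ and $2u-w=-\frac{p-1}{p+1}w+O(1)$.
\end{proof}

\subsection{Non-vanishing of the series}

\begin{lemma}\label{lem:nonzero}
The series $\Phi$ and $\Phi^\flat$ are non-zero, and so is $\Psi^{u_1}$ for every large $u_1\in\UU$.
\end{lemma}
\begin{proof}
Put $A=A(z_{u_1})\neq0$. For $\Phi^\flat$, whose terms have no poles at positive integers, use \eqref{eq:A} and the second part of Lemma~\ref{lem:residue}.

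Near $(u,\sigma)=(u_1,0)$, the $n$th term of $\Psi^u(\sigma)$ can be singular in two cases. For $n\leq-u_1$, its denominator contains $\sigma-(u-u_1)$. For $n\geq pu_1+w_0$, it contains $\sigma+(u-u_1)$. Let $I$ and $I'$ be the contributions of these two ranges to $\res_0\Psi^{u_1}$. Then
\[
\res_0\Psi^{u_1}=I+I',\qquad\res_{u_1}\Phi=-I+I'.
\]
In \eqref{eq:MF1}, the range $n\leq-u_1$ corresponds to $j\leq w-1$. Writing $c=m_{j_{u_1}}'(0)$, Lemmas~\ref{lem:values} and~\ref{lem:mellin} give $cI=p^wA$ and $c(I+I')=(1-p^{-1})p^wA$. Hence $c(-I+I')=-(1+p^{-1})p^wA$. Both residues are non-zero, and Lemma~\ref{lem:residue} applies.
\end{proof}

To bound multiplicities, we also need to understand the non-classical weights.

\begin{lemma}\label{lem:generic}
If $u\in\DD\cap\Zp$ and $2u\notin\ZZ$, then $\Psi^u$ is non-zero.
\end{lemma}
\begin{proof}
Suppose not. For $i\geq1$, the number $b=p(2u-i)+w_0-1$ is not in $\ZZ$. So only the terms with $n\leq-i$ can have a pole at $\sigma=u-i$, and Lemma~\ref{lem:residue} gives
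\[
0=\res_{u-i}\Psi^u=\frac{(b+1)\cdots(b+i)}{(-1)^{i-1}(i-1)!}\sum_{j\geq0}\binom{b+i+j}jh_{-i-j}(u).
\]
Thus each $h_{-i}(u)$ is a $\Zp$-linear combination of the $h_{-i-j}(u)$ with $j\geq1$. These tend to zero, so they all vanish. Consequently the specialisation of $y$ at $u$ extends holomorphically to $\pi=0$, and lies in $\OO[[\pi]][1/p]$.

Put $\Xi=(\vp Q/Q)^{2u}=(\vp(q)/q^p)^{2u}$. Proposition~\ref{prop:family}(1) gives $y=\psi^2(\vp(q)^{2w_0}y\,\Xi)$. Assume that $\mu_{p^2}\subset E$, and let a subscript $\zeta$ denote the substitution of $\zeta(1+\pi)-1$ for $\pi$. Then
\begin{equation}\label{eq:relation}
p^2\vp^2(y)=\sum_{\zeta\in\mu_{p^2}}\big(\vp(q)^{2w_0}y\big)_\zeta\,\Xi_\zeta
\end{equation}
in the field $\widehat{\OO((\pi))}[1/p]$. The differential $d\Xi/\Xi$ is rational. Its residue at $1+\pi=\zeta$ is $0$, $-2pu$ or $2u$ according as $\zeta$ has order $1$, $p$ or $p^2$. Hence the quotient of any two members of the family $\{1\}\cup\{\Xi_\zeta\}$ has a logarithmic differential with a residue outside $\ZZ$.

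It follows that this family is linearly independent over the fraction field of $\OO[[\pi]]$. Indeed, differentiating a relation $\sum c_i\Xi_i=0$ of minimal length shows that the differentials $dc_i/c_i+d\Xi_i/\Xi_i$ are all equal, whereas the $dc_i/c_i$ have residues in $\ZZ$. So \eqref{eq:relation} forces $y=0$, and then $x=0$. This contradicts Proposition~\ref{prop:family}(2).
\end{proof}

\begin{corollary}\label{cor:uniform}
There is a monic polynomial $P$, with all its roots in $\frac12\ZZ\cap\DD$, such that for all $u\in\DD\cap\Zp$ with $P(u)\neq0$,
\[
v_{D(0,0)}(\Psi^u)=v(P(u))+O(1),\qquad n_{D(0,0)}(\Psi^u)=O(1).
\]
\end{corollary}
\begin{proof}
Let $\mathcal K$ be the completion of $E(\sigma)$ for $v_{D(0,0)}$. Since $\DD$ has positive depth, the denominators of the terms of $\Psi^u$ are units in the Tate algebra of $\DD$ over $\mathcal K$, and the series converges in that algebra. Its sum is non-zero by Lemma~\ref{lem:nonzero}. Let $P$ have as roots its zeroes in $\DD\cap\Zp$, with multiplicity. They lie in $\frac12\ZZ$ by Lemma~\ref{lem:generic}. The map $u\mapsto\Psi^u/P(u)$ is continuous from the compact set $\DD\cap\Zp$ to $\mathcal K^\times$, where both invariants are locally constant.
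\end{proof}

\section{Trivial zeroes and \texorpdfstring{$L$}{L}-invariants}\label{sec:zeroes}

\subsection{CM newforms}

\begin{theorem}\label{thm:main}
There is a constant $C=C(p,N)$ such that, for all $X\geq2$,
\[
\sum_{g\in\FF,\ w(g)\leq X}\ex(g)\leq C\log X.
\]
Furthermore, all but at most $C\log X$ of the forms in this sum satisfy
\[
\left|v(\LL(g))+\frac{p-1}{p+1}w(g)\right|\leq C(\log X)^2.
\]
\end{theorem}
\begin{proof}
We may consider one progression and assume that $X$ is large. Put
\[
L=\lceil\log X/\log p\rceil+1,\qquad\ell=\lceil3\log L/\log p\rceil,\qquad J=c_2L^2,
\]
where $c_2$ is a large fixed integer. It suffices to treat the $u\in\UU$ with $L^3\leq u\leq X$. Indeed, we can then replace $X$ by $L^3$ and repeat, and the resulting bounds add up to $O(\log X)$.

These $u$ lie in distinct discs of depth $L$. The poles of $\Phi_J$ and $\Phi^\flat_J$ are integers $i=O(L^2)$, and those of $\Psi^u_J$ are of the form $\pm(u-i)$ with such $i$. Hence $\Phi_J$ and $\Phi^\flat_J$ are holomorphic on $D(u,L)$. Similarly, $\Psi^u_J$ is holomorphic on $D(0,L)$ and has at most two poles in $D(0,\ell)$.

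Call $u$ \emph{bad} if $D(u,L)$ is bad for $\Phi$ or for $\Phi^\flat$. By Lemma~\ref{lem:nonzero} and Proposition~\ref{prop:count}(1), there are $O(L)$ bad $u$. If $u$ is not bad, then $\Phi_J$ and $\Phi_J^\flat$ are units on $D(u,L)$. By Lemma~\ref{lem:growth} and \eqref{eq:tail}, their values at $u$ have valuation $O(L^2)$, with a constant independent of $c_2$. By \eqref{eq:approx} and \eqref{eq:A}, the differences $G_u(0)-\Phi_J(u)$ and $\Phi^\flat(u)-\Phi_J^\flat(u)$ have valuation at least $\beta J-O(L)$. So $G_u(0)$ and $\Phi^\flat(u)$ have valuation $O(L^2)$ if $c_2$ is large enough. Thus $\ex(g_u)=0$, and \eqref{eq:slope} gives the second assertion.

It remains to sum $\ex(g_u)$ over the bad $u$. The roots of $P$ are rational, so $v(P(u))=O(L)$. By Corollary~\ref{cor:uniform}, Lemma~\ref{lem:growth} applies to $\Psi^u$ with $B=v(P(u))+O(1)$. Together with \eqref{eq:approx}, it shows that $G_u$, $\Psi_J^u$ and $\Psi^u$ have the same invariants on $D(0,L)$. Using (D2) for $\Psi_J^u$, we obtain
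\begin{equation}\label{eq:mult}
\ex(g_u)\leq n_{D(0,L)}(\Psi^u)\leq n_{D(0,\ell')}(\Psi^u)+2
\end{equation}
for all integers $\ell'$ with $\ell\leq\ell'\leq L$. Taking $\ell'=\ell$ gives $\ex(g_u)=O(v(P(u))+\ell)$. We divide the bad $u$ into three classes.

(a) Suppose that $D(u,\ell)$ contains a root of $P$. By Proposition~\ref{prop:count}(3), there are $O(1)$ such $u$, and each contributes $O(L)$. For all other $u$, we have $v(P(u))=O(\ell)$, and so $\ex(g_u)=O(\ell)$.

(b) Put $J'=\ell^4$. Suppose that $u$ is not in class (a), and that $D(u,\ell)$ contains a zero of $\Phi_{J'}$ or an integer in $[-w_0,J']$. There are $O(\ell^4)$ such discs, each containing $O(\ell)$ bad $u$ by Proposition~\ref{prop:count}(2). The total contribution is $O(\ell^6)=o(L)$.

(c) For the remaining $u$, the function $\Phi_{J'}$ is a unit on $D(u,\ell)$. Lemma~\ref{lem:growth} then gives $v(\Psi^u_{J'}(0))=v(\Phi_{J'}(u))=O(\ell^2)$. Moreover, $\Psi^u_{J'}$ is holomorphic on $D(0,\ell)$, with Gauss valuation at least $-O(\ell)$. Therefore, on $D'=D(0,\ell^3)$,
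\[
v_{D'}\big(\Psi^u_{J'}-\Psi^u_{J'}(0)\big)\geq\ell^3-O(\ell),\qquad
v_{D'}(\Psi^u-\Psi^u_{J'})\geq\beta\ell^4-O(\ell^3).
\]
By (D1), $n_{D'}(\Psi^u)=0$, and \eqref{eq:mult} gives $\ex(g_u)\leq2$. This class contributes $O(L)$, which completes the proof.
\end{proof}

\subsection{Forms with a large coefficient field}
We recall two transcendence results. By the Baker--Brumer theorem \cite{Bru}, the $\overline\QQ$-linear extension of the $p$-adic logarithm is injective on $\overline\ZZ{}^\times\otimes\overline\QQ$. Roy's strong six exponentials theorem \cite{Roy} concerns $2\times3$ matrices whose entries are $\overline\QQ$-linear combinations of $p$-adic logarithms of algebraic numbers. It says that such a matrix has rank two if its rows are linearly independent over $\overline\QQ$ and so are its columns.

\begin{theorem}\label{thm:finite}
Only finitely many $g\in\FF$ with $\LL(g)=0$ have Fourier coefficients generating an extension of $\Qp$ of degree at least three.
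\end{theorem}
\begin{proof}
We first express the vanishing of $\LL(g)$ as a local condition. Since $\Lambda_-(z)(0)=0$ for all $z$, the functional $z\mapsto\Lambda_-(z)'(0)$ factors through the $\chi^{w-1}$-coinvariants of $\HIw(\Qp,W_w)$. As $W_w$ is absolutely irreducible, these form the plane $H^1(\Qp,W_w(1-w))$. Perrin-Riou's conjecture $\delta(V)$, which follows from \cite{Col}, says that the determinant of the regulator is $\prod_{j=0}^{2w-1}\log(\chi(\gamma)^{-j}\gamma)$ up to a unit, for a generator $\gamma$ of $\Gamma$. This has a simple zero at $\chi^{w-1}$, so the functional is non-zero. Its kernel is a line $\mathfrak l_w$ depending only on $W_w$. If $\LL(g)=0$, then $\HIw(\QQ,V_g)$ maps into $\mathfrak l_w$, by Corollary~\ref{cor:kato}.

Suppose that the theorem fails, and so fails within one progression. The character $\xi\chi^{-(p+1)d}$ factors through the Galois group $\Gamma^-$ of the anticyclotomic $\Zp$-extension of $K$. Extracting a root of it, we can write $\xi_g\chi^{-w}=\eta_1\vartheta_g$ along the progression. Here $\eta_1$ is fixed and of finite order, and the $\vartheta_g$ are distinct characters $\Gamma^-\to\OO^\times$.

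Modular symbols are Galois equivariant and $-p^w\in\Qp$. Hence $\LL$ vanishes at all the $G_{\Qp}$-conjugates of $g$ if it vanishes at $g$. The Hecke character of a conjugate is $\xi_g$ times a finite order character which has conductor dividing $N$ and is trivial on $G_{K_p}$. There are finitely many such characters. So there are distinct finite order characters $\eta_1,\eta_2,\eta_3$, with a common restriction $\eta$ to $G_{K_p}$, such that for infinitely many $g$ the three forms attached to the $\eta_j\vartheta_g\chi^w$ all have $\LL=0$.

The elliptic units whose prime-to-$p$ conductor is that of $\eta_j$ define a class $\mathbf c_j$ in the Iwasawa cohomology of $\eta_j(1)$ over the $\Zp^2$-extension of $K$ \cite[\S15.5]{Kat}. Consider the images of the $\mathbf c_j$ in
\[
H=H^1\big(K_p,\eta(1)\otimes\OO[[\Gamma^-]]\big)[1/p],
\]
a finitely generated module over the principal ideal domain $\OO[[\Gamma^-]][1/p]$. The fibre of $H$ at a character $\vartheta$ injects into $H^1(K_p,\eta\vartheta(1))$. The specialisations of the $\mathbf c_j$ at $\vartheta_g$ come from cyclotomic Iwasawa cohomology, so for infinitely many $g$ all three lie in $\mathfrak l_w$. Hence their pairwise exterior products are torsion in $\bigwedge^2H$.

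Now choose a character $\theta$ of $\Gamma^-$ of finite order, so large that $\eta\theta$ is ramified at $p$ and $\eta_1\theta$ differs from its conjugate under $\Gal(K/\QQ)$. Since $H^0(K_p,\eta\theta(1))=0$, the module $H$ has no torsion at $\theta$. The specialisations $\varepsilon_j$ of the $\mathbf c_j$ at $\theta$ therefore span at most a line in $H^1(K_p,\eta\theta(1))$. Each $\varepsilon_j$ is an element of $\overline\ZZ{}^\times\otimes\overline\QQ$ on which $G_K$ acts by $(\eta_j\theta)^{-1}$. It is non-zero by Kronecker's limit formula \cite[(15.5.1)]{Kat}. For $\tau\in G_{\Qp}\smallsetminus G_{K_p}$, the matrix
\[
\begin{pmatrix}\log\varepsilon_1&\log\varepsilon_2&\log\varepsilon_3\\
\log\tau\varepsilon_1&\log\tau\varepsilon_2&\log\tau\varepsilon_3\end{pmatrix}
\]
of $p$-adic logarithms has rank at most one, since each row is given by a linear form on $H^1(K_p,\eta\theta(1))$. But $\varepsilon_1,\varepsilon_2,\varepsilon_3$ lie in distinct eigenspaces for $G_K$, and so do $\varepsilon_1$ and $\tau\varepsilon_1$. By the Baker--Brumer theorem, both the columns and the rows are linearly independent over $\overline\QQ$. This contradicts Roy's theorem.
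\end{proof}

\subsection{Symmetric powers}
Let $f$ be as in the introduction, with $p$ inert in $K$, and let $m\geq2$. If $m$ is even, put $j^+=1$ and $j^-=0$. If $m$ is odd, trivial zeroes occur only when $k$ is odd and $\epsilon(p)=-1$; we then assume this and put $j^\pm=(k\pm1)/2$. With $L_{V_m,\fs,a}(s)$ denoting the $a$th branch of $L_{V_m,\fs}$, as in \cite[\S6.4]{HL}, define
\[
o^\pm(f,m,\fs)=\ord_{s=j^\pm}L_{V_m,\fs,j^\pm}(s)+\begin{cases}1&\text{if }4\mid m,\\0&\text{otherwise.}\end{cases}
\]
Theorems 6.13 and 6.15 of \cite{HL} give $o^\pm(f,m,\fs)\geq\fs^\pm$.

\begin{theorem}\label{thm:sym}
There is a constant $C=C(p,N)$ such that, for all $f$ of level $N$, all $m$ and all $\fs$,
\[
\fs^\pm\leq o^\pm(f,m,\fs)\leq\fs^\pm+C\log(mk).
\]
Furthermore, for each $f$, $m$ and sign $\pm$, there is a set of at most $C\log(mk)$ indices $i$ such that $o^\pm(f,m,\fs)=\fs^\pm$ if and only if $\fs_i=\mp$ for all $i$ in this set.
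\end{theorem}
\begin{proof}
By \cite[Proposition~3.4 and Definition~6.1]{HL}, $L_{V_m,\fs}$ is a product of twisted $p$-adic $L$-functions of CM newforms $f_i$, for $0\leq i<\lceil m/2\rceil$, and of a Kubota--Leopoldt function if $m$ is even. At $j^\pm$, the latter has a simple pole if $4\mid m$, and a non-zero value otherwise.

The Hecke character of $f_i$ is a power of $\xi_f$ times a power of $\epsilon\circ\mathrm{N}_{K/\QQ}$, so the level of $f_i$ divides $N^3$. By \cite[\S6.1]{HL}, we have $f_i\in\FF(N^3)$ with $2w(f_i)=(m-2i)(k-1)$, and the $i$th factor belongs to the root $\fs_ip^{w(f_i)}$. The twists take $j^-$ and $j^+$ to $w(f_i)$ and $w(f_i)+1$. By \S\ref{sec:forms},
\begin{equation}\label{eq:sum}
o^-(f,m,\fs)=\fs^-+\sum_{\fs_i=-}\ex(f_i),\qquad
o^+(f,m,\fs)=\fs^++\sum_{\fs_i=+}\ex(\bar f_i).
\end{equation}
The $f_i$ are distinct and $w(f_i)\leq mk$, so both assertions follow from Theorem~\ref{thm:main}.
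\end{proof}

We call $(f,m)$ \emph{exact} if $o^\pm(f,m,\fs)=\fs^\pm$ for both signs and all $\fs$. This is equivalent to the non-vanishing of all the $L$-invariants $\LL_{V_m,\fs}$ of \cite{HL}.

\begin{theorem}\label{thm:exact}
Fix $p$ and $N$, and consider forms $f$ of level $N$.
\begin{enumerate}
\item For fixed $m$, the pair $(f,m)$ is exact for all but $O(\log X)$ forms of weight at most $X$.
\item For fixed $a,\delta>0$, all but $O(X^\delta)$ forms of weight at most $X$ are such that $(f,m)$ is exact for every $m\leq X^a$.
\item There are constants $C$ and $k_0$, depending only on $p$ and $N$, with the following property. Suppose that $k$ is odd, $\epsilon(p)=-1$ and $[\Qp(\epsilon):\Qp]\geq3$. Then $o^\pm(f,m,\fs)\leq\fs^\pm+C$ for all odd $m$ and all $\fs$. If $k\geq k_0$, then $(f,m)$ is exact for every odd $m$.
\end{enumerate}
\end{theorem}

\begin{remark}
If there is one form of level $N$ as above, then there are $\gg X$ of weight at most $X$ with the same Nebentypus, obtained by multiplying its Hecke character by powers of $\xi$. For every $K$ in which $p$ is inert, there are levels with forms as in (3): twist the form attached to a power of $\xi$ by a Dirichlet character $\nu$ of prime order greater than $p^2$ with $\nu(p)=1$.
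\end{remark}

\begin{proof}
By \eqref{eq:sum}, if $(f,m)$ is not exact, then $2w(g)=j(k-1)$ for some $j\leq m$ and some $g\in\FF(N^3)$ with $\ex(g)>0$. In (1) and (2), Theorem~\ref{thm:main} leaves $O(\log X)$ choices of $g$. Each allows at most $m$ values of $k$ in (1), and $O(X^{\delta/2})$ values in (2), by the divisor bound. The number of CM forms of level $N$ and given weight is bounded, so (1) and (2) follow.

For odd $m$, taking determinants in the decomposition of $V_m$ shows that every $f_i$ has Nebentypus $\epsilon$. Each also has weight at least $k$. So (3) follows from \eqref{eq:sum} and Theorem~\ref{thm:finite}.
\end{proof}

Finally, we return to Greenberg's question.

\begin{corollary}
Fix $f$. For $m\equiv2\bmod4$, let $\fs=(-,+,\dots,+)$. For all but $O(\log X)$ such $m\leq X$, the trivial zero of $L_{V_m,\fs,0}(s)$ at $s=0$ is simple, and its $L$-invariant has valuation
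\[
-\frac{p-1}{p+1}\cdot\frac{m(k-1)}2+O\big((\log X)^2\big).
\]
In particular, the $L$-invariants of the symmetric powers of $f$ take infinitely many values.
\end{corollary}
\begin{proof}
This $L$-invariant is $\LL(f_0)$, and $2w(f_0)=m(k-1)$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{MTT86}

\bibitem[An24]{An} J.~An, \emph{Slope distributions of $\mathcal L$-invariants for modular forms}, arXiv:2411.03278.

\bibitem[Ben11]{Ben11} D.~Benois, \emph{A generalization of Greenberg's $\mathcal L$-invariant}, Amer. J. Math. \textbf{133} (2011).

\bibitem[Ben14]{Ben14} D.~Benois, \emph{Trivial zeros of $p$-adic $L$-functions at near-central points}, J. Inst. Math. Jussieu \textbf{13} (2014).

\bibitem[BP24]{BP} J.~Bergdall and R.~Pollack, \emph{New phenomena arising from $\mathcal L$-invariants of modular forms}, arXiv:2407.17411.

\bibitem[Ber03]{Ber03} L.~Berger, \emph{Bloch and Kato's exponential map: three explicit formulas}, Doc. Math., Extra Vol. (2003).

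\bibitem[Ber04]{Ber04} L.~Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004).

\bibitem[BLZ04]{BLZ} L.~Berger, H.~Li and H.~J.~Zhu, \emph{Construction of some families of $2$-dimensional crystalline representations}, Math. Ann. \textbf{329} (2004).

\bibitem[BD21]{BD} A.~Betina and M.~Dimitrov, \emph{Geometry of the eigencurve at CM points and trivial zeros of Katz $p$-adic $L$-functions}, Adv. Math. \textbf{384} (2021).

\bibitem[Boy80]{Boy} M.~Boyarsky, \emph{$p$-adic gamma functions and Dwork cohomology}, Trans. Amer. Math. Soc. \textbf{257} (1980).

\bibitem[Bru67]{Bru} A.~Brumer, \emph{On the units of algebraic number fields}, Mathematika \textbf{14} (1967).

\bibitem[BT25]{BT} A.~Burungale and Y.~Tian, \emph{A rank zero $p$-converse to a theorem of Gross--Zagier, Kolyvagin and Rubin}, arXiv:2506.03465.

\bibitem[CC99]{CC} F.~Cherbonnier and P.~Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. \textbf{12} (1999).

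\bibitem[Col98]{Col} P.~Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations de de Rham d'un corps local}, Ann. of Math. \textbf{148} (1998).

\bibitem[Dee01]{Dee} J.~Dee, \emph{$\Phi$-$\Gamma$ modules for families of Galois representations}, J. Algebra \textbf{235} (2001).

\bibitem[Gre94]{Gre} R.~Greenberg, \emph{Trivial zeros of $p$-adic $L$-functions}, Contemp. Math. \textbf{165} (1994).

\bibitem[Har11]{Har} R.~Harron, \emph{The exceptional zero conjecture for symmetric powers of CM modular forms: the ordinary case}, arXiv:1109.4698.

\bibitem[HL12]{HL} R.~Harron and A.~Lei, \emph{Iwasawa theory for symmetric powers of CM modular forms at non-ordinary primes}, arXiv:1208.1278.

\bibitem[HP14]{HP} R.~Harron and J.~Pottharst, \emph{Iwasawa theory for symmetric powers of CM modular forms at nonordinary primes, II}, arXiv:1407.4371.

\bibitem[JS76]{JS} H.~Jacquet and J.~Shalika, \emph{A non-vanishing theorem for zeta functions of $\mathrm{GL}_n$}, Invent. Math. \textbf{38} (1976).

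\bibitem[Kat04]{Kat} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004).

\bibitem[LLZ10]{LLZ} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Wach modules and Iwasawa theory for modular forms}, Asian J. Math. \textbf{14} (2010).

\bibitem[MTT86]{MTT} B.~Mazur, J.~Tate and J.~Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. \textbf{84} (1986).

\bibitem[Mor75]{Mor} Y.~Morita, \emph{A $p$-adic analogue of the $\Gamma$-function}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975).

\bibitem[Roy92]{Roy} D.~Roy, \emph{Matrices whose coefficients are linear forms in logarithms}, J. Number Theory \textbf{41} (1992).

\end{thebibliography}

\end{document}
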